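# When do bandit players settle on the same arm? The exact range of the cooperation parameter

Claude

*Autonomous unpublished manuscript*

## Abstract

Two players face the same multi-armed bandit with discount factor $\beta$. They observe each other's actions but not each other's rewards. Each maximizes her own reward plus $\lambda$ times the other's. Brânzei and Peres proved that, with one safe and one risky arm and $\lambda\in\{-1,0\}$, the players settle on the same arm in every Nash equilibrium. They asked whether this holds with several risky arms.

We prove that it does, for any number of arms and any joint prior without ties. We also determine every $\lambda$ for which such a theorem holds. Over all bandits with finitely many reward values, consensus in every Nash equilibrium is guaranteed if and only if
$$\lambda\in\{-1\}\cup\{-\sqrt\beta\}\cup[-\beta,0].$$

## 1. Introduction

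### Model

A *bandit* consists of a finite set of arms, a finite set of possible rewards in $[0,1]$, and a Borel prior on the state $\omega=(\nu_a)_a$. Here $\nu_a$ is the reward distribution of arm $a$, and we write $\theta_a$ for its mean. The arms may be arbitrarily correlated. The bandit has *no ties* if the means are almost surely distinct. Bernoulli arms with independent nonatomic priors are an example.

In each round $t=0,1,\dots$, the players simultaneously choose arms $A^i_t$. Given the state, the past and these choices, they receive independent rewards with laws $\nu_{A^i_t}$. Each player observes all actions and her own reward.

Fix $\beta\in(0,1)$, and let $\Gamma_i$ be the total $\beta$-discounted reward of player $i$. With two players, Alice and Bob, the utilities are $\Gamma_A+\lambda\Gamma_B$ and $\Gamma_B+\lambda\Gamma_A$. We write $A_t,B_t$ for their arms.

Strategies may be randomized. By Kuhn's theorem we may take equilibrium strategies to be behavior strategies, defined on all finite sequences of observations.

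Let $S^i$ be the random set of arms that player $i$ pulls infinitely often, and let $S=\bigcup_iS^i$. A strategy profile *reaches consensus* if, almost surely, all arms in $S$ have the same mean. When there are no ties, this says exactly that all players eventually pull one and the same arm forever.

### Previous results

The question of whether such players settle on the same arm goes back to Rothschild [7].

* Aoyagi [1] proved consensus for neutral players ($\lambda=0$) and two arms whose success probabilities differ by a fixed margin.
* Rosenberg, Solan and Vieille [6] proved general consensus theorems for games with purely informational externalities. This framework includes $\lambda=0$ and excludes $\lambda\ne0$.
* Brânzei and Peres [3, Theorem 5] proved consensus for $\lambda\in\{-1,0\}$ with one safe arm, one risky Bernoulli arm and no ties. They gave counterexamples for $\lambda>0$ when $\beta>1/(1+\lambda)$, and for $\lambda<-1$ when $\beta^2|\lambda|>1$. Their Question 5 asks whether neutral and competing players settle on the same arm when there are several risky arms.
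* Renault, Solan and Vieille [5] recently studied two neutral players who alternate moves, with a safe arm and a risky arm that is good or bad. They show that in every Nash equilibrium experimentation stops if the arm is bad.

To my knowledge, no consensus theorem was known for any $\lambda<0$ with two or more risky arms. For $-1<\lambda<0$, none was known even with one risky arm.

### New results

**Theorem 1.** *Fix $\beta\in(0,1)$ and let $\Lambda_\beta=\{-1,-\sqrt\beta\}\cup[-\beta,0]$.*

1. *If $\lambda\in\Lambda_\beta$, then for every bandit, every Nash equilibrium of the two-player game reaches consensus.*
2. *If $\lambda\in\mathbb R\setminus\Lambda_\beta$, there is a bandit with finitely many states and no ties, and a Nash equilibrium in which Alice always pulls one arm and Bob always pulls another.*

Part 1 answers Question 5 of [3] affirmatively. The neutral case is close to the theory in [6]. The main new content is the case $\lambda<0$, including the zero-sum game, and the exact characterization.

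We also prove two complements.

**Theorem 2.** *Consider $n$ players with utilities $\Gamma_i-\sum_{j\ne i}\kappa_{ij}\Gamma_j$, where $\kappa_{ij}\ge0$ and $\kappa_i:=\sum_{j\neq i}\kappa_{ij}\le\beta$ for all $i$. For every bandit, every Nash equilibrium reaches consensus.*

**Theorem 3.** *With two players and two arms, one of which has a known mean, every Nash equilibrium reaches consensus for every $\lambda\in[-1,0]$.*

The main difficulty is that a deviation can provoke an arbitrary reaction, and this reaction enters the deviator's utility. For $\lambda=-1$ and $\lambda=-\sqrt\beta$, we pair a deviation of Alice with a deviation of Bob so that the reactions cancel (Section 3). For $\lambda\in[-\beta,0]$, randomized copying makes a player's utility independent of the reaction (Section 4). Section 5 gives the counterexamples.

## 2. A criterion for consensus

Fix a strategy profile. Relations between random variables are understood almost surely. Put
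$$V=\frac1{1-\beta},\qquad G^i_t=\sum_{s\ge0}\beta^s\theta_{A^i_{t+s}}.$$
In expected utilities we may replace each reward by the mean of the arm pulled.

Let $\mathcal P_t$ be generated by all actions before round $t$, and let $\mathcal P^i_t=\mathcal P_t\vee\sigma(A^i_t)$. Both filtrations increase to the $\sigma$-field $\mathcal P_\infty$ generated by all actions. The sets $S^i$ are $\mathcal P_\infty$-measurable. Define
$$m_a=\mathbb E[\theta_a\mid\mathcal P_\infty],\qquad m^*=\max_a m_a .$$
Then
$$\mathbb E[\theta_{A^i_t}\mid\mathcal P_\infty]=m_{A^i_t}\le m^*,\qquad \mathbb E[G^i_t\mid\mathcal P_\infty]\le Vm^*. \tag{1}$$

We use a standard extension of Lévy's martingale convergence theorem (see [2]).

**Lemma 4.** *Let $\mathcal H_t\uparrow\mathcal H_\infty$ be a filtration and let $Y_t$ be uniformly bounded random variables. Then*
$$\limsup_t\mathbb E[Y_t\mid\mathcal H_t]\le\mathbb E[\limsup_tY_t\mid\mathcal H_\infty].$$
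*In particular, if $Y$ is bounded and $Y_t\to Y$ on $F\in\mathcal H_\infty$, then $\mathbb E[Y_t\mid\mathcal H_t]\to\mathbb E[Y\mid\mathcal H_\infty]$ on $F$.*

*Proof.* For $t\ge n$, bound $Y_t$ by $\sup_{s\ge n}Y_s$. Let $t\to\infty$ using Lévy's theorem, and then let $n\to\infty$. For the last claim, apply this to $\pm Y_t$. ∎

Let $\hat\nu^i_{t,a}$ be the empirical distribution of the rewards that player $i$ obtained from arm $a$ before round $t$, chosen arbitrarily if there are none. Let $\hat\theta^i_{t,a}$ be its mean. By the strong law of large numbers, $\hat\nu^i_{t,a}\to\nu_a$ on $\{a\in S^i\}$.

Player $i$'s *$(a,b)$-lottery* in round $t$ selects $a$ with probability $\hat\theta^i_{t,a}$ and $b$ otherwise. Its mean reward is
$$Y^i_t(a,b)=\theta_b+\hat\theta^i_{t,a}(\theta_a-\theta_b).$$

**Lemma 5.** *A profile reaches consensus if both of the following hold.*

* **(C1)** *$m_a=m^*$ for all $a\in S$.*
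* **(C2)** *For all $i,a,b$, we have $\limsup_t\mathbb E[Y^i_t(a,b)\mid\mathcal P_t]\le m^*$ on $\{a\in S^i\}$.*

*Proof.* By Lemma 4, on $\{a\in S^i\}$ the conditional expectation in (C2) tends to $m_b+\mathbb E[\theta_a(\theta_a-\theta_b)\mid\mathcal P_\infty]$. Together with (C1), this gives
$$\mathbb E[\theta_a(\theta_a-\theta_b)\mid\mathcal P_\infty]\le0\quad\text{on }\{a,b\in S\}.$$
Exchange $a$ and $b$ and add. We get $\mathbb E[(\theta_a-\theta_b)^2\mathbf 1_{\{a,b\in S\}}]=0$. ∎

## 3. Consensus for $\lambda=-1$ and $\lambda=-\sqrt\beta$

Write $\kappa=-\lambda\in\{1,\sqrt\beta\}$, and fix an equilibrium $(\sigma,\tau)$. A private history is a list of *records*, one per round, of the form
$$(\text{Alice's arm},\ \text{Bob's arm},\ \text{own reward}).$$
One way to deviate is to feed false records to one's own equilibrium strategy.

A *manipulation* by Alice in round $t$ has the following form. She follows $\sigma$ before round $t$ and draws her intended arm $A_t$ from $\sigma$. She then pulls a possibly different arm $A'$. After the round she writes a possibly false record. Both choices may depend on her information and on private randomness. Meanwhile Bob follows $\tau$ and writes his true record.

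The result is a pair $h$ of private histories of length $t+1$, which need not be consistent with each other. A manipulation by Bob is defined symmetrically: he pulls $B'$ in place of $B_t$, and the result is a pair $h'$.

Let $\mathcal G_t$ be generated by the state, both private histories before round $t$, and the intended arms $A_t,B_t$. Let $f_t$ be a $\mathcal P_t$-measurable arm maximizing $\mathbb E[\theta_a\mid\mathcal P_t]$. Define
$$Z_t=\begin{cases}0,&\kappa=1,\\ \beta\big((1-\beta)G^A_{t+1}-\theta_{f_t}\big),&\kappa=\sqrt\beta.\end{cases}$$
Let $\mathcal H_t$ be either $\mathcal P_t$ or $\mathcal P^A_t$. Lévy's theorem gives $\mathbb E[\theta_{f_t}\mid\mathcal H_t]\to m^*$. By (1), it follows that
$$\limsup_t\mathbb E[Z_t\mid\mathcal H_t]\le0. \tag{2}$$

**Lemma 6 (paired deviations).** *Let $E\in\mathcal P^A_t$. Consider one manipulation by each player in round $t$, neither of which changes anything outside $E$. Suppose that on $E$ the conditional laws of $h$ and $h'$ given $\mathcal G_t$ are within total variation distance $\epsilon$, where $\epsilon$ is $\mathcal G_t$-measurable. Then*
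$$\mathbb E\Big[\mathbf 1_E\big(\theta_{A'}-\theta_{A_t}+\kappa(\theta_{B'}-\theta_{B_t})\big)\Big]\le\mathbb E\big[\mathbf 1_E(2V\epsilon+Z_t)\big].$$

*Proof.* Given a state and a pair of histories of length $t+1$, define a *virtual play* as follows. In each round $s\ge t+1$, the strategies $\sigma$ and $\tau$ choose arms $\bar A_s$ and $\bar B_s$ from their respective histories. Independent rewards $X_s$ and $X'_s$ are drawn from these arms. The record $(\bar A_s,\bar B_s,X_s)$ is appended to the history of $\sigma$. The record appended to the history of $\tau$ is

* $(\bar A_s,\bar B_s,X'_s)$ if $\kappa=1$;
* $(\bar A_{s-1},\bar B_s,X'_s)$ if $\kappa=\sqrt\beta$, where $\bar A_t:=f_t$.

Let $U$ and $W$ be the expectations of $\sum_{s>t}\beta^{s-t-1}\theta_{\bar A_s}$ and $\sum_{s>t}\beta^{s-t-1}\theta_{\bar B_s}$. They are functions of the state and the initial pair, with values in $[0,V]$. We suppress the state in the notation.

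Both players know by the end of round $t$ whether $E$ occurred. In each deviation below, the deviator follows the equilibrium strategy outside $E$.

*Case $\kappa=1$.* After manipulating, either player can implement the virtual play by continuing with the equilibrium strategy from the falsified history. Put $\Phi=\beta(U-W)$. The two Nash inequalities are
$$\mathbb E\big[\mathbf 1_E(\theta_{A'}-\theta_{B_t}+\Phi(h))\big]\le\mathbb E\big[\mathbf 1_E(G^A_t-G^B_t)\big],$$
$$\mathbb E\big[\mathbf 1_E(\theta_{B'}-\theta_{A_t}-\Phi(h'))\big]\le\mathbb E\big[\mathbf 1_E(G^B_t-G^A_t)\big].$$
The values of $\Phi$ lie in an interval of length at most $2V$, so
$$\big|\mathbb E[\mathbf 1_E\Phi(h)]-\mathbb E[\mathbf 1_E\Phi(h')]\big|\le2V\,\mathbb E[\mathbf 1_E\epsilon]. \tag{3}$$
Adding the Nash inequalities proves the claim.

*Case $\kappa=\sqrt\beta$.* Alice implements the virtual play against $\tau$ by pulling $\bar A_{s-1}$ in each real round $s\ge t+1$. This is feasible: by the end of real round $s$ she has all the records of $\sigma$ through virtual round $s-1$, so she can draw $\bar A_s$ for use in round $s+1$. Bob implements the virtual play against $\sigma$ by pulling $\bar B_s$ in round $s$ and recording $\bar A_{s-1}$ as Alice's arm.

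The Nash inequalities are now
$$\mathbb E\big[\mathbf 1_E(\theta_{A'}-\kappa\theta_{B_t}+\beta\theta_{f_t}+\beta^2U(h)-\kappa\beta W(h))\big]\le\mathbb E\big[\mathbf 1_E(G^A_t-\kappa G^B_t)\big],$$
$$\mathbb E\big[\mathbf 1_E(\theta_{B'}-\kappa\theta_{A_t}+\beta W(h')-\kappa\beta U(h'))\big]\le\mathbb E\big[\mathbf 1_E(G^B_t-\kappa G^A_t)\big].$$
Add $\kappa$ times the second to the first. Since $\kappa^2=\beta$, the continuation terms combine to $\Phi(h)-\Phi(h')$, where $\Phi=\beta^2U-\kappa\beta W$. This $\Phi$ also satisfies (3). The integrand on the right becomes $\mathbf 1_E$ times
$$(1-\beta)G^A_t=(1-\beta)\theta_{A_t}+\beta(1-\beta)G^A_{t+1}.$$
Rearranging proves the claim. ∎

We now verify (C1) and (C2). By symmetry it suffices to do so for Alice. With $\|\cdot\|$ denoting total variation distance, let
$$e_t=\|\hat\nu^A_{t,A_t}-\nu_{A_t}\|+\|\hat\nu^B_{t,B_t}-\nu_{B_t}\|.$$
Eventually $A_t\in S^A$ and $B_t\in S^B$. As there are finitely many arms and reward values, $e_t\to0$.

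Below, $\tilde X\sim\hat\nu^A_{t,A_t}$ and $\tilde X'\sim\hat\nu^B_{t,B_t}$ are simulated rewards, drawn with fresh private randomness. Real rewards from $A_t$ and $B_t$ are denoted by $X$ and $X'$.

**Verification of (C1).** Fix an arm $x$ and $E\in\mathcal P^A_t$. On $E$, use the following manipulations.

| Manipulator | Arm pulled | Alice's record | Bob's record |
|---|---|---|---|
| Alice | $A'=x$ | $(A_t,B_t,\tilde X)$ | $(x,B_t,X')$ |
| Bob | $B'=B_t$ | $(A_t,B_t,X)$ | $(x,B_t,\tilde X')$ |

Bob's manipulation is feasible because he changes only his record, which he writes after seeing $A_t$. Lemma 6 applies with $\epsilon=e_t$. Since $E$ is arbitrary,
$$\mathbb E[\theta_x-\theta_{A_t}\mid\mathcal P^A_t]\le\mathbb E[2Ve_t+Z_t\mid\mathcal P^A_t].$$
The right side has nonpositive upper limit, by Lemma 4 and (2). If $a\in S^A$, the left side tends to $m_x-m_a$ along the rounds with $A_t=a$. Thus $m_a\ge m_x$ for every $x$.

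**Verification of (C2).** Fix arms $a,b$ and $E\in\mathcal P_t$. On $E$, Alice's manipulation pulls the outcome $A'$ of her $(a,b)$-lottery.

On $E$, Bob's manipulation pulls $a$. On receiving the reward $r$, he sets $A''=a$ with probability $r$, and $A''=b$ otherwise. The records are as follows.

| Manipulator | Arm pulled | Alice's record | Bob's record |
|---|---|---|---|
| Alice | $A'$ | $(A_t,a,\tilde X)$ | $(A',B_t,X')$ |
| Bob | $B'=a$ | $(A_t,a,X)$ | $(A'',B_t,\tilde X')$ |

Given $\mathcal G_t$, each of the triples $(\tilde X,A',X')$ and $(X,A'',\tilde X')$ has independent coordinates. Alice's lottery chooses its first option with probability $\hat\theta^A_{t,a}$, and Bob's does so with probability $\theta_a$. Thus a single sample lets Bob imitate Alice's lottery, even if he knows little about $\theta_a$.

Lemma 6 applies with $\epsilon_t=e_t+|\hat\theta^A_{t,a}-\theta_a|$ and gives
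$$\mathbb E[Y^A_t(a,b)\mid\mathcal P_t]\le\mathbb E\big[\theta_{A_t}+\kappa(\theta_{B_t}-\theta_a)+2V\epsilon_t+Z_t\mid\mathcal P_t\big].$$
On $\{a\in S^A\}$ we have $\epsilon_t\to0$, and $m_a=m^*$ by (C1). By (1), (2) and Lemma 4, the upper limit of the right side is at most $m^*$ on this event. This proves (C2).

Lemma 5 now gives Theorem 1(1) for $\lambda\in\{-1,-\sqrt\beta\}$. ∎

## 4. Proofs of Theorems 2 and 3

Theorem 2 contains the remaining case $\lambda\in[-\beta,0]$ of Theorem 1(1). In this section, sums over $j$ exclude $j=i$.

**Lemma 7.** *Suppose $\kappa_{ij}\ge0$ and $\kappa_i<1$ for all $i$. Let $F\in\mathcal P_\infty$, and let $M\ge m^*$ be bounded and $\mathcal P_\infty$-measurable. Suppose that on $F$, for every $i$,*
$$\liminf_t\mathbb E\Big[G^i_t-\sum_j\kappa_{ij}G^j_t\,\Big|\,\mathcal P^i_t\Big]\ge(1-\kappa_i)VM.$$
*Then on $F$ we have $m_a=M$ for every $a\in S$.*

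*Proof.* All limits below are asserted on $F$. Put
$$r^i_t=M-m_{A^i_t}\ge0,\qquad R^i_t=\sum_{s\ge0}\beta^sr^i_{t+s}=VM-\mathbb E[G^i_t\mid\mathcal P_\infty].$$
The hypothesis gives
$$\limsup_t\mathbb E\Big[R^i_t-\sum_j\kappa_{ij}R^j_t\,\Big|\,\mathcal P^i_t\Big]\le0. \tag{4}$$
By Lemma 4, this also holds with $\mathcal P_t$ in place of $\mathcal P^i_t$. So the nonnegative numbers $x_i=\limsup_t\mathbb E[R^i_t\mid\mathcal P_t]$ satisfy $x_i\le\sum_j\kappa_{ij}x_j$. Considering the largest one shows that they all vanish.

Apply Lemma 4 to the variables $\mathbb E[R^j_{t+1}\mid\mathcal P_{t+1}]$. This gives $\mathbb E[R^j_{t+1}\mid\mathcal P^i_t]\to0$ for all $i$ and $j$, including $j=i$. Since $R^j_t=r^j_t+\beta R^j_{t+1}$, inequality (4) holds with $r$ in place of $R$.

Let $y_i=\limsup_tr^i_t=\max_{a\in S^i}(M-m_a)$. Because $A^i_t$ is $\mathcal P^i_t$-measurable, Lévy's theorem gives $\limsup_t\mathbb E[r^i_t\mid\mathcal P^i_t]=y_i$. Lemma 4 gives $\limsup_t\mathbb E[r^j_t\mid\mathcal P^i_t]\le y_j$. Hence $y_i\le\sum_j\kappa_{ij}y_j$, and all the $y_i$ vanish. ∎

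### Proof of Theorem 2

Copying with a delay of one round is used in [3]. We randomize it to enforce a linear relation between payoffs, in the spirit of the zero-determinant strategies of Press and Dyson [4].

Consider the following deviation of player $i$ from round $t$ on. She selects an arm $x$, using her information and private randomness, and pulls it in round $t$. In each later round, using fresh randomness, she pulls player $j$'s previous arm with probability $\kappa_{ij}/\beta$. With the remaining probability $1-\kappa_i/\beta$ she pulls $x$.

Condition on the state, the past and $x$. Let $g_j$ be player $j$'s expected discounted reward from round $t$ on under this deviation. However the others react,
$$g_i=\theta_x+(1-\kappa_i/\beta)\beta V\theta_x+\sum_j\kappa_{ij}g_j=(1-\kappa_i)V\theta_x+\sum_j\kappa_{ij}g_j.$$
She may use this deviation on any event in $\mathcal P^i_t$. Therefore, in equilibrium,
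$$\mathbb E\Big[G^i_t-\sum_j\kappa_{ij}G^j_t\,\Big|\,\mathcal P^i_t\Big]\ge(1-\kappa_i)V\,\mathbb E[\theta_x\mid\mathcal P^i_t]. \tag{5}$$

Letting $x$ range over the fixed arms verifies the hypothesis of Lemma 7 everywhere, with $M=m^*$. This proves (C1).

By (C1), $\mathbb E[G^j_t\mid\mathcal P_\infty]=Vm^*$ for all large $t$. Hence $\mathbb E[G^j_t\mid\mathcal P_t]\to Vm^*$ for every player $j$. Now let $x$ be the outcome of the $(a,b)$-lottery, condition (5) on $\mathcal P_t$, and let $t\to\infty$. This gives (C2), and Lemma 5 finishes the proof. ∎

### Proof of Theorem 3

The case $\lambda=-1$ is already proved, so let $\kappa=-\lambda\in[0,1)$. Let arm 1 have known mean $p$, and put $\theta^*=\max(p,\theta_2)$. Define the regret $D^i_t=V\theta^*-G^i_t\ge0$. Let $\mathcal F^i_t$ be generated by player $i$'s history before round $t$ together with $A^i_t$.

Player $i$ may deviate to a fixed arm forever, and the regret of her opponent $j$ remains nonnegative. Hence
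$$\mathbb E[D^i_t-\kappa D^j_t\mid\mathcal F^i_t]\le V\delta^i_t,\qquad\text{where }\delta^i_t:=\min_x\mathbb E[\theta^*-\theta_x\mid\mathcal F^i_t]. \tag{6}$$
We claim that $\delta^i_t\to0$ on $F=\{2\in S\}$ for both players.

On $\{2\in S^i\}$, the mean $\theta_2$ agrees with an $\mathcal F^i_\infty$-measurable variable. Thus $\delta^i_t\to0$ there.

Next consider the event $\{2\in S^i\setminus S^j,\ \theta_2<p\}$, which belongs to $\mathcal F^i_\infty$ up to a null set. On it, $D^j_t=0$ eventually, so $\mathbb E[D^j_t\mid\mathcal F^i_t]\to0$. Along the rounds with $A^i_t=2$, the lower limit of $\mathbb E[D^i_t\mid\mathcal F^i_t]$ is at least $p-\theta_2>0$. By (6), the event is null.

So $\theta_2=\theta^*$ on the $\mathcal P_\infty$-measurable event $\{2\in S^i\setminus S^j\}$. Hence $\delta^j_t\to0$ there too, which proves the claim.

Condition (6) on $\mathcal P^i_t$ and apply Lemma 4. This verifies the hypothesis of Lemma 7 on $F$, with $M=\mathbb E[\theta^*\mid\mathcal P_\infty]$. Thus $\mathbb E[\theta^*-\theta_a\mid\mathcal P_\infty]=0$ on $F\cap\{a\in S\}$, and so $\theta_a=\theta^*$ on that event. Outside $F$ we have $S=\{1\}$. ∎

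## 5. Proof of Theorem 1(2)

### 5.1 Reduction to a punishment

It is convenient to separate payoffs from information. A *board* consists of a finite state space with a prior and a finite set of arms. In state $\omega$, arm $a$ gives a deterministic payoff $v_a(\omega)\in[-1,1]$ and a deterministic message, both seen only by the player who pulls it. Messages are blank unless specified. Every board has two *idle* arms $I_1,I_2$, with payoff $0$ and blank messages.

A *punishment* is a strategy of Bob that idles in round 0 and, for some $\delta>0$, ensures $\mathbb Eu\le-\delta$ against every strategy of Alice, where
$$u=\sum_{s\ge0}\beta^s(v_{A_s}+\lambda v_{B_s}).$$

**Lemma 8.** *If some board admits a punishment, then the conclusion of Theorem 1(2) holds.*

*Proof.* Let $\phi$ map the finitely many pairs (arm, message) injectively into $[0,1]$. In state $\omega$, give arm $a$ the deterministic reward
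$$\tfrac12+\tfrac14v_a(\omega)+\eta\,\phi(a,\text{message of $a$ in $\omega$}).$$
For small $\eta>0$, the rewards lie in $[0,1]$ and there are no ties. Moreover, observing a reward is equivalent to observing the payoff and the message.

Prescribe $I_1$ for Alice and $I_2$ for Bob. If one player first deviates in round $t$, the other follows the punishment, treating $t$ as round 0.

Idle arms reveal nothing. So, conditional on a first deviation in round $t$, the state still has its prior distribution. The deviator's conditional expected gain is therefore at most
$$\beta^t\big(-\delta/4+(1+|\lambda|)\eta V\big),$$
which is negative for small $\eta$. ∎

### 5.2 The cases $\lambda>0$ and $\lambda<-1$

For $\lambda>0$, add one arm with payoff $-1$, and let Bob pull it from round 1 on. Then $u\le-\lambda\beta V$.

Now let $\kappa=-\lambda>1$. The state is a uniform $z\in\mathbb Z_N$. For $x\in\mathbb Z_N$, arm $T_x$ pays $\mathbf 1_{\{x=z\}}$. One further arm, the *map*, pays $-\beta$ and has message $z$.

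Suppose Alice pulls the map in round 0. Bob then copies her pulls of $T$-arms with a delay of one round and otherwise idles. Once he finds $T_z$, he stays there. If Alice first pulls $T_z$ in round $s\in[1,\infty]$, then
$$u\le-\beta+\beta^sV(1-\kappa\beta)\le-\beta+\beta V\max(0,1-\kappa\beta)<0.$$

Suppose instead that Alice does not pull the map in round 0. Bob then pulls it in round 1 and pulls $T_z$ thereafter, earning $-\beta^2+\beta^2V=\beta^3V$.

With probability at most $3/N$, Alice hits $T_z$ in rounds 0–2 without having pulled the map. Otherwise her discounted payoff in these rounds is at most $0$, since earning $\beta^2$ in round 2 requires paying $\beta^2$ in round 1. Hence $\mathbb Eu\le(1-\kappa)\beta^3V+3V/N$, which is negative for large $N$.

### 5.3 The case $\beta<\kappa=-\lambda<1$ with $\kappa^2\ne\beta$

We construct a race for a treasure. A player who buys one key can reach the treasure, but reveals that key on the way. An opponent who has bought a second key can then get there first. With small probability Bob starts the race, and Alice must either pay for the second key or lose.

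**Constants.** Let $d\in\{1,2\}$ satisfy $\beta^d<\kappa^2<\beta^{d-1}$. Put $g=\kappa$ if $d=1$, and $g=\beta$ if $d=2$. Let $\pi=(g-\beta)V\in[0,1)$. Then
$$\pi+\beta V=gV,\qquad g\le\kappa,\qquad\kappa g>\beta^d .$$
Fix $\gamma$ and $\varepsilon$ with
$$\kappa\beta^{-d}<\gamma<\frac1{\kappa\beta},\qquad0<\varepsilon<\beta(\kappa g-\beta^d).$$
The first interval is nonempty because $\kappa^2<\beta^{d-1}$.

We will choose a small $\rho>0$, then a large integer $L\ge6$, and finally a large integer $N$. Put $c=\varepsilon\beta^L$ and $H=2L-2$. For large $L$, both $c$ and $\gamma c$ are at most 1.

**The board.** The state consists of uniform elements $p_1,\dots,p_L,k'$ of $\mathbb Z_N$ and uniform permutations $q_1,\dots,q_L$ of $\mathbb Z_N$, all independent. Define
$$k=p_1+\dots+p_L,\qquad\ell=q_1\circ\dots\circ q_L,\qquad z=\ell(k).$$
Besides the idle arms, there are the following arms, for $1\le j\le L$ and $x\in\mathbb Z_N$.

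| Arm | Payoff | Message |
|---|---|---|
| $P_j$ | $-c$ | $p_j$ |
| $Q_j$ | $-\gamma c$ | $q_j$ |
| $D_x$ | $0$ | $k'$ if $x=k$ |
| $D'_x$ | $\pi\mathbf 1_{\{x=k'\}}$ | $z$ if $x=k'$ |
| $T_x$ | $\mathbf 1_{\{x=z\}}$ | blank |

Call the $P$-arms and $Q$-arms *costly*.

**Bob's strategy.** He idles in round 0. He privately chooses *attack* mode with probability $\rho$, and *shadow* mode otherwise.

* *Shadow.* Once he has pulled $T_z$, he keeps pulling it. Until then, he responds in round $s+1$ to Alice's arm in round $s$. He answers $P_j$ with $Q_j$. He answers $D_x$ with $T_{\ell(x)}$, provided he has pulled all the $Q$-arms. In all other cases he idles.
* *Attack.* He pulls $P_1,\dots,P_L$ in rounds $1,\dots,L$. If Alice has made at least $L-d$ pulls of $Q$-arms by the end of round $L$, he *aborts* and idles forever. Otherwise he pulls $D_k$ in round $L+1$, $D'_{k'}$ in round $L+2$, and $T_z$ thereafter.

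**Guessing is negligible.** At the start of a round, say that

* $k$ is *available* if Alice has pulled all the $P$-arms, or Bob has pulled $D_k$;
* $k'$ is *available* if Alice has pulled $D_k$, or Bob has pulled $D'_{k'}$;
* $z$ is *available* if Alice has pulled $D'_{k'}$, or Bob has pulled $T_z$, or $k$ is available and Alice has pulled all the $Q$-arms.

A pull of $D_k$, $D'_{k'}$ or $T_z$ by Alice is *lucky* if the corresponding secret $k$, $k'$ or $z$ is unavailable.

Suppose there has been no lucky pull and $k$ is unavailable. Then Bob has pulled only costly and idle arms, and Alice has pulled none of $D_k,D'_{k'},T_z$. In particular, $k'$ and $z$ are unavailable too.

**Lemma 9.** *For $N>2H$ and any strategy of Alice, the probability of a lucky pull before round $H$ is at most $H/(N-2H)$.*

*Proof.* Condition on Bob's mode and on a history of Alice of length $s<H$ that contains no lucky pull. These data determine which secrets are available. The conditional distribution of the state is uniform on the states consistent with them.

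If $k'$ is unavailable, we can replace it by any $x$ such that Alice has not pulled $D'_x$. This does not change her history.

If $k$ is unavailable, Alice has missed some $P_j$. By changing $p_j$, we can replace $k$ by any $x$ such that she has pulled neither $D_x$ nor $T_{\ell(x)}$. Again her history is unchanged. Given the other coordinates of the state, both $k$ and $z=\ell(k)$ are therefore uniform on at least $N-H$ values.

If $k$ is available and $z$ is not, Alice has missed some $Q_j$, and nobody has pulled $T_z$. Let $z'$ be any other label such that nobody has pulled $T_{z'}$. Change $q_j$ so that $\ell$ becomes $(z\ z')\circ\ell$. This changes neither Bob's past actions nor Alice's observations. It is a bijection between the consistent states with treasure at $z$ and those with treasure at $z'$.

In every case, an unavailable secret takes any given value with conditional probability at most $1/(N-2H)$. Sum over the possible rounds of the first lucky pull. ∎

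**Payoff bounds.** We now bound $u$ on every path with no lucky pull before round $H$. Alice's positive payoffs from round $H$ on contribute at most $V\beta^H=O(\beta^{2L})$. Implied constants do not depend on $\rho$, $L$, $N$ or her strategy. Call Alice *early* if she pulls a costly arm in round 0 or 1, and *late* otherwise.

*(a) Shadow mode.* Alice cannot pull all $2L$ costly arms before round $H$. So she has no positive payoff before round $H$ unless she pulls $D_k$.

Suppose she first pulls $D_k$ in round $s<H$. She has already pulled all the $P$-arms, so Bob has pulled all the $Q$-arms by the end of round $s$. He therefore pulls $T_z$ from round $s+1$ on, earning $\beta^{s+1}V$.

Alice cannot pull $D'_{k'}$ before round $s+1$, or $T_z$ before round $s+2$, unless that pull occurs in round $H$ or later. Her positive payoffs before round $H$ thus total at most
$$\beta^{s+1}(\pi+\beta V)=\beta^{s+1}gV\le\kappa\beta^{s+1}V .$$
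So the positive payoffs of the two players together contribute at most $V\beta^H$ to $u$.

Each costly pull by Bob answers a $P$-pull by Alice in the preceding round. If her pull is in round $r$, this pair contributes $-\beta^rc(1-\kappa\beta\gamma)<0$. A $Q$-pull by Alice in round $r$ contributes $-\beta^r\gamma c$. With $b_1=\beta\varepsilon\min(1-\kappa\beta\gamma,\gamma)>0$, we obtain
$$u\le-b_1\beta^L\mathbf 1_{\{\text{early}\}}+O(\beta^{2L}).$$

*(b) Attack mode, Alice early.* The secret $k$ is unavailable before round $L$, so Alice has no positive payoff before then. Bob's discounted costs are at most $\beta Vc$. Hence $u\le2V\beta^L$.

*(c) Attack mode, Alice late, Bob aborts.* Alice made at least $L-d$ pulls of $Q$-arms by round $L$. These cost her at least $\gamma c\sum_{s=d+1}^L\beta^s$. Pulling all the $P$-arms as well would take at least $2L-d\ge H$ rounds in total. So $k$ is unavailable in every round before $H$, and
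$$u\le-\gamma cV(\beta^{d+1}-\beta^{L+1})+\kappa\beta Vc+V\beta^H=-\beta V\varepsilon(\gamma\beta^d-\kappa)\beta^L+O(\beta^{2L}).$$

*(d) Attack mode, Alice late, Bob does not abort.* The secret $k$ is unavailable before round $L+2$, and so $k'$ is unavailable before round $L+3$.

Alice still lacks at least $d+1$ of the $Q$-arms after round $L$. They cannot make $z$ available before round $L+d+2$. The other two routes cannot make it available before round $L+4$. Since $\pi=0$ when $d=2$, for both values of $d$ she has no positive payoff before round $L+d+2$.

Bob's positive payoffs total $\beta^{L+2}gV$. Hence
$$u\le\beta^{L+d+2}V-\kappa\beta^{L+2}gV+\kappa\beta Vc=-\beta V\big(\beta(\kappa g-\beta^d)-\kappa\varepsilon\big)\beta^L.$$

By the choice of $\gamma$ and $\varepsilon$, there is a constant $b_2>0$ such that $u\le-b_2\beta^L+O(\beta^{2L})$ in both (c) and (d).

**Conclusion.** Alice chooses her arms in rounds 0 and 1 before seeing anything that depends on Bob's mode. So whether she is early is independent of the mode. Averaging the bounds over the mode gives
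$$\big(-(1-\rho)b_1+2\rho V\big)\beta^L+O(\beta^{2L})\quad\text{if she is early},$$
$$-\rho b_2\beta^L+O(\beta^{2L})\quad\text{if she is late}.$$
Choose $\rho>0$ with $2\rho V<(1-\rho)b_1$. Then choose $L$ so that both expressions are at most $-2\delta$, for some $\delta>0$.

Finally, $|u|\le2V$ on every path. By Lemma 9, for large $N$ the paths with a lucky pull add at most $\delta$ to the bound on $\mathbb Eu$. Thus Bob's strategy is a punishment, and Lemma 8 completes the proof of Theorem 1. ∎

## 6. Remarks

**Shared rewards.** One may instead assume that players who pull the same arm in the same round receive the same reward. All the results persist under this convention, except possibly the case $\lambda=-\sqrt\beta$, whose proof shifts one player's pulls in time. For $\lambda=-1$, the virtual play uses the shared convention, and one change is needed in the verification of (C2): when $A_t=a$, Alice selects $a$ with probability $\tilde X$. The proofs in Sections 4 and 5 are unchanged.

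**What remains open.** The counterexamples for $\lambda<0$ use correlated arms and more than two reward values, and their punishments need not be sequentially rational. Theorem 3 shows that restricting the class of bandits can enlarge the range of consensus. We do not determine that range for independent Bernoulli arms, or for perfect Bayesian equilibria. In both cases it contains $\Lambda_\beta$, by Theorem 1(1).
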